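\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator*{\avg}{avg}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1:}\ }
\newcommand{\epf}{\hfill$\Box$\medskip}

\title{Minimizing the number of carries in many dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vectors of length $d$ can be added in base $b$ using any complete set of
residues modulo $b$ as digits. With balanced digits in every coordinate, two
random digits produce no carry with probability about $(3/4)^d$. We prove that
the best possible probability is $(\sqrt3/2+o(1))^d$ as $b$ and $d$ tend to
infinity in an arbitrary manner, both in $\Z^d$ and in the finite group
$\Z_{b^2}^d$. The upper bound holds in every dimension once $b$ is large, and
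the lower bound holds in every base. For $k$ summands the constant $\sqrt3/2$
is replaced by $\sqrt{(k+1)^{k-1}/k^k}$.
\vspace{0.1cm}

\noindent
AMS Subject Classification: 11B30, 11P70, 94A17
\vspace{0.1cm}

\noindent
Keywords: carry, modular addition, entropy, Young's inequality
\end{abstract}

\section{The problem and result}

How often carries occur depends on the choice of digits, for vectors as well
as for numbers. Call a subset $A$ of $\Z^d$, or of $\Z_{b^2}^d$, a
{\em digit set} if it contains exactly one member of each of the $b^d$ residue
classes modulo $b$. An addition of $k$ digits has no carry if their sum is
again in $A$. Let $C_k(b,d)$ be the largest probability of this event, for
independent uniform digits, over all digit sets in $\Z_{b^2}^d$. Let
$C_k^{\Z}(b,d)$ be the corresponding maximum in $\Z^d$. Reduction modulo $b^2$
shows that $C_k^{\Z}(b,d)\le C_k(b,d)$.

For $d=1$ and an odd prime $b$, Alon \cite{Al} deduced from Pollard's theorem
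\cite{Po} that balanced digits are optimal for every $k$. In particular,
$C_2(b,1)=\frac{3b^2+1}{4b^2}$, as shown independently by Diaconis, Shao and
Soundararajan \cite{DSS}. Monopoli \cite{Mo} proved that the limit $3/4$
persists for composite bases.

The problem in higher dimensions was raised in \cite{DSS}. Balanced digits in
each coordinate give about $(3/4)^d$ for two summands. This was conjectured to
be asymptotically optimal in \cite{DSS} for $\Z^2$, and by Shao \cite{Sh} for
every $\Z^d$. Shao proved the following bound, in which $v_k(d)$ is the
probability that the sum of $k$ independent uniform points of the unit ball of
$\R^d$ lies in that ball.

\begin{theo}[\cite{Sh}]
\label{t11}
For every $d$ and $\epsilon>0$ there is a $b_0=b_0(d,\epsilon)$ such that
$C_2^{\Z}(b,d)\le v_2(d)+\epsilon$ for all $b\ge b_0$.
\end{theo}

The proof uses Freiman's theorem. It needs a base that is large in terms of
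the dimension, and it does not cover the finite groups $\Z_{b^2}^d$.

We obtain a bound that has neither restriction, and show that it is
asymptotically tight. Put
$$
\theta_k=\sqrt{\frac{(k+1)^{k-1}}{k^k}},\qquad c_k=-\log\theta_k ,
$$
so that $\theta_2=\sqrt3/2$. All logarithms are natural.

\begin{theo}
\label{t12}
Let $k\ge2$.

\noindent
(i) For every $\epsilon>0$ there is a $b_0=b_0(k,\epsilon)$ such that for all
$b\ge b_0$ and all $d\ge1$,
$$
C_k(b,d)\le(\theta_k+\epsilon)^d .
$$

\noindent
(ii) For every $b\ge2$ we have $C_k^{\Z}(b,d)\ge\theta_k^{\,d+o(d)}$, where
the term $o(d)$ does not depend on $b$.
\end{theo}

Thus $C_k(b,d)^{1/d}$ and $C_k^{\Z}(b,d)^{1/d}$ both tend to $\theta_k$ as
$b$ and $d$ tend to infinity, whatever their relative sizes. In high dimension
balanced digits miss the optimum by an exponential factor. The exact rate for
a fixed base is not determined here.

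The main work is in part (i). The known structure theorems for sets with small
sumset appear too weak for it. The relevant doubling constant is exponential in
$d$, so the bounds of Raghavan \cite{Ra} in Freiman's theorem lose a factor
$\log d$ in the exponent, while the bounds of \cite{GGMT2} for groups of
bounded exponent deteriorate with $b$.

The number $\theta_k$ is a sharp constant in Young's convolution inequality on
$\R$, attained by Gaussians \cite{Be,BL}. To make it appear in a finite group,
we take a near-minimizer of an entropy functional and form linear combinations
of many copies of it, with random, nearly Gaussian integer coefficients. After
we condition on some of these combinations, the next ones are almost
independent, and the entropies of their sums behave like those of Gaussians.
For such variables the sharp inequality follows from submodularity.

The use of an entropy minimizer and of a fibring inequality comes from Gowers,
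Green, Manners and Tao \cite{GGMT,GMT}. Raghavan \cite{Ra} used minimality to
obtain polynomial growth, as we do in Lemma \ref{l51}. Adding copies of an
extremizer is a familiar route to Gaussian extremality \cite{Li,GN}, and
conditioning in order to create near-independence is a standard device (see
\cite{RT}).

Section 2 restates the problem as one of counting solutions and constructs the
digit sets for part (ii). Section 3 reduces part (i) to an inequality for
entropies. Section 4 contains three lemmas on sums, and in Section 5 we prove
the inequality.

\section{Addition of vectors and choices of digits}

Given a digit set $A$ in $\Z_{b^2}^d$, each element of the group is uniquely of
the form $a+y$ with $a\in A$ and $y\in b\Z_{b^2}^d$. To add $k$ elements one
first adds their digits. The $y$-part of this sum is the carry, and it vanishes
exactly when the sum lies in $A$. The probability of no carry is therefore
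$b^{-kd}$ times the number of solutions of $a_1+\cdots+a_k=a_0$ in $A$. Hence
Theorem \ref{t12}(i) follows from the case $N=b^d$ of the next result.

\begin{theo}
\label{t21}
For every $k\ge2$ and $\epsilon>0$ there is a $b_0$ such that the following
holds for all $b\ge b_0$ and all $d$. Let
$A_0,\ldots,A_k\subset\Z_{b^2}^d$ have at most $N$ elements each, and suppose
that the members of each $A_i$ are pairwise distinct modulo $b$. Then the
number of solutions of $a_1+\cdots+a_k=a_0$ with $a_i\in A_i$ is at most
$$
N^{\,k-(c_k-\epsilon)/\log b}.
$$
\end{theo}

Good digit sets come from intersecting a ball with cosets of a random lattice,
much as in the lattice codes of \cite{NG}.

\pf{Proof of Theorem \ref{t12}(ii)}
We first show that $C_k^{\Z}(b,d)=\Omega_k(v_k(d))$ for all $b\ge2$, provided
that $d$ is large in terms of $k$. Fix $b$ and $d$, let $B$ be the set of
integer points in the ball of radius $R$ about the origin, and let
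$R\to\infty$. The equation $x_1+\cdots+x_k=x_0$ has $(v_k(d)+o(1))|B|^k$
solutions in $B$. The residues of $(x_1,\ldots,x_k)$ modulo $b$ are
asymptotically equidistributed among these. So two of the $k+1$ points are
congruent in a fraction at most $\binom{k+1}{2}b^{-d}+o(1)<1/2$ of the
solutions. Call the other solutions proper.

Each residue class has at most $\mu=(1+o(1))|B|/b^d$ points of $B$. Choose a
prime $p$ between $2(k+1)\mu$ and $4(k+1)\mu$. Then $p>2R$ for large $R$.
Choose independently and uniformly a homomorphism $\phi:\Z^d\to\Z_p$, elements
$s_1,\ldots,s_k\in\Z_p$, and a colour in $\{0,\ldots,k\}$ for each residue
class modulo $b$. Put $s_0=s_1+\cdots+s_k$. A point $x\in B$ whose class has
colour $i$ is a {\em candidate} if $\phi(x)=s_i$. Keep each candidate that is
the only one in its class, and extend the set of kept points to a digit set.

Consider a proper solution. The event that each $x_i$ has colour $i$ and
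satisfies $\phi(x_i)=s_i$ has probability $(k+1)^{-k-1}p^{-k}$, and it is
independent of $\phi$. Given this event, another point $y\in B$ in the class of
$x_i$ is a candidate exactly when $\phi(y-x_i)=0$, which has probability $1/p$.
So all of $x_0,\ldots,x_k$ are kept with conditional probability at least
$1-(k+1)\mu/p\ge1/2$. The expected number of kept solutions is thus
$\Omega_k(v_k(d)b^{kd})$, as claimed.

It remains to estimate $v_k(d)$. Let $Z_0,\ldots,Z_k$ be jointly Gaussian
standard vectors in $\R^d$, with covariance $-I/k$ between distinct ones. Their
sum is zero, and $(Z_1,\ldots,Z_k)$ has density
$$
(2\pi)^{-kd/2}\,\theta_k^{-d}
\exp\Big(-\frac{k}{2(k+1)}\sum_{i=0}^k|z_i|^2\Big),
\qquad z_0=-z_1-\cdots-z_k .
$$
With probability tending to $1$, all $|Z_i|^2$ are $(1+o(1))d$. Hence the set
of $(z_1,\ldots,z_k)$ for which all $k+1$ points lie in a ball of radius
$(1+o(1))\sqrt d$ about the origin has volume at least
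$(2\pi e)^{kd/2}\theta_k^{\,d}e^{-o(d)}$. That ball has volume
$(2\pi e)^{d/2}e^{o(d)}$, so $v_k(d)\ge\theta_k^{\,d+o(d)}$.
\epf

\section{From carries to entropy}

From now on $k\ge2$ is fixed. We write $H$ for Shannon entropy, $I$ for mutual
information, and $\overline X$ for the reduction of $X$ modulo $b$. One form of
submodularity will be used many times. If $Z$ is a function of
$(P_1,\ldots,P_r)$ and also a function of $U$, then
\begin{equation}
\label{e1}
H(P_1)+\cdots+H(P_r)\ \ge\ H(Z)+H(P_1,\ldots,P_r\mid U).
\end{equation}
Indeed, $H(P_1,\ldots,P_r)=H(Z)+H(P_1,\ldots,P_r\mid Z)$.

A {\em system} is a tuple $V=(V[0],\ldots,V[k])$ of random elements of
$\Z_{b^2}^d$, for some $d$, whose sum is zero, together with a finitely valued
random variable called its {\em side information}. An independent copy of a
system comes with an independent copy of the side information. All entropies
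are conditioned on the side information of all the systems present, and we omit
this from the notation. We write $V|U$ for the system obtained by adding $U$ to
the side information.

Let $V'$ be an independent copy of $V$, and let $\avg$ denote an average over
indices in $\{0,\ldots,k\}$. Define
\begin{align*}
h(V)&=\avg_i H(V[i]), &
w(V)&=\avg_i H\big(V[i]\bigm|\overline{V[i]}\big),\\
D(V)&=k\,h(V)-H(V), &
\delta(V)&=\avg_{i,j}H(V[i]+V'[j])-h(V).
\end{align*}
All four are nonnegative. For $D$ this is because any $k$ coordinates determine
$V$. The quantity $D$ corresponds to the frequency of carries, $\delta$ is a
doubling constant, and $w$ vanishes when each coordinate takes values in a
digit set. For a fixed $0<\eta\le1$ put
$$
\Lambda(V)=D(V)+\eta\,\delta(V),\qquad \psi(V)=h(V)-3w(V).
$$
Let $\kappa=\kappa(b,\eta)$ be the infimum of $\Lambda(V)/\psi(V)$ over all
systems with $\psi(V)>0$, in all dimensions. Then
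\begin{equation}
\label{e2}
\Phi(V):=\Lambda(V)-\kappa\,\psi(V)\ \ge\ 0\qquad\mbox{for every system }V.
\end{equation}

\begin{theo}
\label{t31}
For every fixed $0<\eta\le1$ we have $\kappa\ge(c_k-o(1))/\log b$ as
$b\to\infty$.
\end{theo}

To apply this we must make $\delta$ small while hardly changing $D$. We use a
variant of the entropic Balog--Szemer\'edi--Gowers argument of Tao \cite{Ta}.
We also need the following inequality for independent $P$ and $Q$
\cite[Theorem 1.10]{Ta}:
\begin{equation}
\label{e3}
H(P+Q)-\tfrac12H(P)-\tfrac12H(Q)\ \le\
3\big(H(P-Q)-\tfrac12H(P)-\tfrac12H(Q)\big).
\end{equation}

\pf{Proof of Theorem \ref{t21}}
Replace $A_0$ by $-A_0$. Suppose that $a_0+\cdots+a_k=0$ has $N^k/K$
solutions, and let $V$ be a uniformly random one. Then
$H(V)=k\log N-\log K$. Since any $k$ coordinates determine $V$,
$$
H(V[i])\ge\log N-\log K,\qquad I(V[0];V[1])\le\log K,\qquad D(V)\le\log K .
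$$

Let $Y_0$ be distributed as $V[0]$. Given the past, let $V_t$ be a copy of $V$
conditioned on its coordinate number $(t-1)\bmod2$ being $Y_{t-1}$, and let
$Y_t$ be its coordinate number $t\bmod2$. Every $V_t$ has the law of $V$. The
numbers $I_t=I(V_t;Y_0)=I(Y_{t-1};Y_0)$ are non-increasing, and $I_2\le\log K$.
Fix a large integer $T$, and choose $2\le t\le T+1$ with
$I_t-I_{t+1}\le(\log K)/T$.

Let $V^y$ be the system $V_t$ conditioned on the event $Y_0=y$, with no side
information, and let $\E$ denote the average over $y$. We have
$H(V_t[i]\mid Y_0)\ge\log N-2\log K$ for all $i$, and $w(V^y)=0$. Hence
$$
\E\,\psi(V^y)\ge\log N-2\log K .
$$
Since $Y_{t-1}$ and $Y_t$ are two of the coordinates of $V_t$,
$$
\E D(V^y)\le D(V)+I_t-\frac{k}{k+1}(I_t+I_{t+1})\le\Big(1+\frac1T\Big)\log K .
$$

To bound $\delta$, run a second chain $V_1',V_2',\ldots$ from $Y_0$,
conditionally independent of the first. Put $P=V_t[i]$ and $Q=V_t'[j]$.
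Consider the sequence $V_t,\ldots,V_1,V_1',\ldots,V_t'$. Delete its first term
if $i=(t-1)\bmod2$, and its last term if $j=(t-1)\bmod2$. We are left with
$n\le2t$ tuples forming a path from $P$ to $Q$. Each is conditionally
independent of the earlier ones given the coordinate it shares with its
predecessor. Their joint entropy is therefore at least
$nH(V)-(n-1)\log N$.

Let $U$ consist of the $n(k-1)$ coordinates that are not on the path. The
alternating sum of the $n$ equations shows that one of $P+Q$ and $P-Q$ is a
function of $U$. Moreover, $P$ and $U$ determine all the tuples. By (\ref{e1}),
for the appropriate sign,
\begin{align*}
H(P\pm Q)&\le2\log N+n(k-1)\log N-\big(nH(V)-(n-1)\log N\big)\\
&=\log N+n\log K .
\end{align*}
Now condition on $Y_0$, which makes $P$ and $Q$ independent, and use (\ref{e3})
if the sign is negative. This gives
$\E\,\delta(V^y)\le3(2t+2)\log K\le18T\log K$.

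Take $\eta=T^{-2}$ and $\kappa'=\min\{\kappa,c_k/\log b\}$. Averaging
$\Lambda(V^y)\ge\kappa'\psi(V^y)$ over $y$ yields
$$
(1+19/T)\log K\ge\kappa'(\log N-2\log K).
$$
By Theorem \ref{t31}, if $T$ is large in terms of $k$ and $\epsilon$, and $b$
is large in terms of $k$, $\epsilon$ and $T$, then
$\log K\ge(c_k-\epsilon)\log N/\log b$.
\epf

\section{Adding systems}

In proving Theorem \ref{t31} we may assume that $\kappa\le1$. Put
$\Phi_0=\Lambda-\kappa h$, so that $\Phi=\Phi_0+3\kappa w$. The first lemma is
a version of the fibring inequality of \cite{GMT}.

\begin{lemma}
\label{l41}
Let $V$ be a system, and let $\pi:\Z_{b^2}^d\to\Z_{b^2}^{d'}$ be a
homomorphism, applied to each of the $k+1$ coordinates. Then
$$
\Phi_0(\pi V)+\Phi_0(V|\pi V)\le\Phi_0(V)
$$
and
$$
w(V|\pi V)\le w(V)-\avg_iH\big(\pi V[i]\bigm|\overline{V[i]}\big).
$$
\end{lemma}

\pf{Proof}
Let $\Delta=h(V)-h(\pi V)-h(V|\pi V)$, which is nonnegative. By the chain rule,
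$D(V)=D(\pi V)+D(V|\pi V)+k\Delta$. Also
$$
H(V[i]+V'[j])\ge H(\pi V[i]+\pi V'[j])+H(V[i]+V'[j]\mid\pi V,\pi V'),
$$
so $\delta(V)\ge\delta(\pi V)+\delta(V|\pi V)-\Delta$. The first claim follows,
since $k-\eta-\kappa\ge0$. For the second, condition only on $\pi V[i]$ in
place of $\pi V$, and use the chain rule.
\epf

Adding an almost independent variable can hardly decrease any of the entropies
that concern us. Precisely, if $I(P;Q)\le\Theta$, then conditioning on $Q$
gives
\begin{equation}
\label{e4}
\begin{gathered}
H(P+Q)\ge H(P)-\Theta,\qquad
H(\overline{P+Q})\ge H(\overline P)-\Theta,\\
H(P+Q\mid\overline{P+Q})\ge H(P\mid\overline P,Q)\ge H(P\mid\overline P)-\Theta .
\end{gathered}
\end{equation}

\begin{lemma}
\label{l42}
Let $V_1,\ldots,V_s$ be jointly distributed systems in the same group, with the
same side information. Put $\Sigma=V_1+\cdots+V_s$ and
$\Theta=\sum_lH(V_l)-H(V_1,\ldots,V_s)$. Then
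$$
\Phi(\Sigma)\le\sum_l\Phi(V_l)+3\kappa\big(h(\Sigma)-h(V_1)\big)+9\Theta .
$$
\end{lemma}

\pf{Proof}
View ${\cal V}=(V_1,\ldots,V_s)$ as one system in the product group. Then
$\sum_lh(V_l)-\Theta\le h({\cal V})\le\sum_lh(V_l)$. Subadditivity of entropy
now gives
$$
\Phi_0({\cal V})\le\sum_l\Phi_0(V_l)+3\Theta,\qquad
w({\cal V})\le\sum_lw(V_l).
$$
Apply Lemma \ref{l41} with $\pi$ the sum map. As
$I(V_1;V_2,\ldots,V_s)\le\Theta$, conditioning on $V_2,\ldots,V_s$ as in
(\ref{e4}) gives
$$
w({\cal V}|\Sigma)\le w({\cal V})-w(V_1)+\Theta,\qquad
w(\Sigma)\le h(\Sigma)-h(V_1)+w(V_1)+\Theta .
$$
So $\Phi(\Sigma)+\Phi({\cal V}|\Sigma)$ is at most the asserted bound, and
$\Phi({\cal V}|\Sigma)\ge0$ by (\ref{e2}).
\epf

\begin{lemma}
\label{l43}
Let $Z=(Z_1,\ldots,Z_m)$ consist of independent copies of a random variable,
possibly with side information, in a finite abelian group of exponent dividing
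$b^2$. If $\pi$ is an $r\times m$ integer matrix of rank $r$ modulo every prime
dividing $b$, then $H(\pi Z)\ge rH(Z_1)$.
\end{lemma}

\pf{Proof}
Let $Z^p$ be the component of $Z$ in the $p$-part of the group, and let
$Z^{<p}$ consist of the components for smaller primes. Then
$H(\pi Z)\ge\sum_pH(\pi Z^p\mid Z^{<p})$. For each $p$, some $r$ columns of
$\pi$ form a matrix that is invertible modulo $p$. Conditioning on the
variables in the other columns shows that the term of $p$ is at least
$rH(Z_1^p\mid Z_1^{<p})$. Now sum over $p$.
\epf

\section{Adding many copies with random coefficients}

In this section we prove Theorem \ref{t31}. Put $L=\log b$ and $\ell=\log L$.
The base $b$ is large, and implied constants depend only on $k$ and $\eta$. We
may assume that $\kappa\le c_k/L$. Choose a system $V$ with $\psi(V)>0$ and
$\Phi(V)\le\psi(V)/L^2$, and put $\nu=h(V)/L$. Then
\begin{equation}
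\label{e5}
\Phi(V)\le\nu/L,\qquad D(V)=O(\nu),\qquad w(V)<h(V)/3 .
\end{equation}
Let $m$ be the power of $2$ with $\sqrt L\le m<2\sqrt L$, and put
$$
\sigma=L^4,\qquad J=\ell^{2/3},\qquad S=\lceil e^{5J}\rceil=L^{o(1)} .
$$
Call a quantity {\em negligible} if its absolute value is at most
$\nu L^{-1/2+o(1)}$. A sum of $O(S)$ uniformly negligible quantities is
negligible. We write $\approx$, $\lesssim$ and $\gtrsim$ for relations that
hold up to a negligible error.

Let $V_1,\ldots,V_m$ be independent copies of $V$. A {\em form} is an integer
combination $\sum_{i,\omega}a_{i\omega}V_\omega[i]$ of their coordinates. We
first show that forms have little more entropy than a single coordinate. The
treatment of large coefficients follows Bukh \cite{Bu}.

\begin{lemma}
\label{l51}
Every form $F$ whose coefficients are at most $L^{10}$ in absolute value
satisfies $H(F)\le h(V)+O(\nu\ell)$.
\end{lemma}

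\pf{Proof}
Let $\Sigma_s=V_1+\cdots+V_s$ for $s=1,2,4,\ldots,m$. By Lemma \ref{l42} with
$\Theta=0$,
$$
\Lambda(\Sigma_s)\le s\,\Phi(V)+4\kappa\,h(\Sigma_s).
$$
So $\delta(\Sigma_s)=O(\nu)$ as long as $h(\Sigma_s)\le2h(V)$. The quantity
$\delta(\Sigma_s)$ is the average of the numbers
$$
H(\Sigma_s[i]+\Sigma_s'[j])-\tfrac12H(\Sigma_s[i])-\tfrac12H(\Sigma_s[j])
\ \ge\ \tfrac12\big|H(\Sigma_s[i])-H(\Sigma_s[j])\big| .
$$
Hence all the entropies in this display equal $h(\Sigma_s)+O(\nu)$. In
particular $h(\Sigma_{2s})\le h(\Sigma_s)+O(\nu)$. By induction these
conclusions hold up to $s=m$, and $h(\Sigma_m)\le h(V)+O(\nu\ell)$.

Let $Y$ and $Y'$ be further independent copies of $\Sigma_m[0]$. For $P$
independent of $Y$ put $e(P)=H(Y+P)-H(Y)$. If $Z=\Sigma_m[i]$, then
$e(Z)=O(\nu)$. Also $e(-Z)=O(\nu)$, since (\ref{e1}) gives
$H(Y-Z)\le H(Y+Y')+H(Y'+Z)-H(Y')$. Deleting independent summands does not
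increase entropy, so
$$
e\Big(\pm\sum_{\omega\in\Omega}V_\omega[i]\Big)=O(\nu)
\qquad\mbox{for all }i\mbox{ and all }\Omega\subset\{1,\ldots,m\}.
$$

For any forms $P$ and $Q$, possibly dependent, we claim that
$$
e(P+Q)\le e(P)+e(Q)+O(\nu),\qquad e(2P)\le e(P)+O(\nu).
$$
For the first inequality, apply (\ref{e1}) to the pair $(Y+P,\,Y'+Q)$, with $Z$
its sum and $U=(Y+Y',P,Q)$. This bounds $H(Y+Y'+P+Q)-H(Y)$, and hence
$e(P+Q)$, by $e(P)+e(Q)+e(Y')$. The same argument shows that
$e(-2Y')=O(\nu)$. For the second, apply (\ref{e1}) to $(Y-2Y',\,Y'+P)$, with
$Z=Y+2P$ and $U=(Y,P)$. This gives $e(2P)\le e(P)+e(-2Y')$.

Writing the coefficients of $F$ in binary and using Horner's rule, we get
$e(F)=O(\nu\ell)$. Finally, $H(F)\le H(Y)+e(F)$.
\epf

Now let $(a_{t\omega})$ be a random $(m/2)\times m$ matrix with independent
entries, each distributed as the integer nearest to $\sigma g$, where $g$ is a
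standard normal variable. Define the systems
$$
R_t=\sum_{\omega=1}^m a_{t\omega}V_\omega\qquad(1\le t\le m/2),
$$
which we call {\em rows}. Entropies are computed with the matrix fixed, and
from now on $\E$ denotes the average over the matrix. Such averages are
unchanged when the rows are permuted or their signs are changed.

Call the matrix {\em good} if its entries are at most $\sigma^2$ in absolute
value and it has rank $m/2$ modulo every prime $p$ dividing $b$. Shifting an
entry by $1$ changes its law by $O(1/\sigma)$ in total variation. So an entry
lies in a given class modulo $p$ with probability at most $2/3$. It follows
that a row of the matrix lies in the span modulo $p$ of the previous rows with
probability at most $(2/3)^{m/2}$. There are at most $2L$ primes to consider,
so the matrix is good with probability at least $1-L^{-10}$. Every entropy of a
function of $V_1,\ldots,V_m$ is at most $mH(V)=O(\nu L^{3/2})$. Matrices that
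are not good therefore contribute negligibly to all the averages below.

\begin{lemma}
\label{l52}
There is a $t\le m/4-S$ for which the following holds. Let
$\tilde R_1,\ldots,\tilde R_S$ be the rows $R_{t+1},\ldots,R_{t+S}$, with
$R_1,\ldots,R_t$ added to their side information. Then

\noindent
(i) $\E\big(\sum_lH(\tilde R_l)-H(\tilde R_1,\ldots,\tilde R_S)\big)\approx0$;

\noindent
(ii) $\E h(\tilde R_l)\ge h(V)-O(\nu\ell)$ and
$\E w(\tilde R_l)\le w(V)+O(\nu\ell)$;

\noindent
(iii) $\E\,\Phi(\tilde R_l)\approx0$.
\end{lemma}

\pf{Proof}
Put $u_t=\E H(R_{t+1}\mid R_1,\ldots,R_t)$. By symmetry this sequence is
non-increasing. By Lemma \ref{l51} and (\ref{e5}),
$$
u_0\le k\,\E h(R_1)\le H(V)+O(\nu\ell).
$$
By Lemma \ref{l43}, $\sum_{t<m/2}u_t\gtrsim(m/2)H(V)$. Hence
$u_{m/4}\ge H(V)-O(\nu\ell)$, and we can choose $t\le m/4-S$ with
$u_t-u_{t+S}=O(\nu\ell S/m)$. The average in (i) is
$\sum_{j<S}(u_t-u_{t+j})$, which is negligible.

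For (ii), we have $k\,\E h(\tilde R_l)\ge u_t\ge H(V)-O(\nu\ell)$. For a good
matrix, Lemma \ref{l43} gives $H(\overline{R_j[i]})\ge H(\overline{V[i]})$.
Together with Lemma \ref{l51} this shows that
\begin{equation}
\label{e6}
w(R_j)\le w(V)+O(\nu\ell)\qquad\mbox{for every }j.
\end{equation}
Conditioning does not increase $w$, so (ii) follows.

By symmetry it suffices to prove (iii) for $l=1$. Fix a good matrix. View
${\cal V}=(V_1,\ldots,V_m)$ and ${\cal R}=(R_1,\ldots,R_t)$ as systems in
product groups, and put ${\cal V}^*={\cal V}|(R_1,\ldots,R_{t+1})$. Two
applications of Lemma \ref{l41} give
$$
\Phi_0({\cal R})+\Phi_0(\tilde R_1)+\Phi_0({\cal V}^*)\le m\,\Phi_0(V).
$$
By (\ref{e6}), $w({\cal R})+w(\tilde R_1)\le(t+1)(w(V)+O(\nu\ell))$. Next
apply Lemma \ref{l43} to the variables $V_\omega[i]$, with
$\overline{V_\omega[i]}$ added to their side information. With the second part
of Lemma \ref{l41}, this gives $w({\cal V}^*)\le(m-t-1)w(V)$. Therefore
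$$
\Phi({\cal R})+\Phi(\tilde R_1)+\Phi({\cal V}^*)
\le m\,\Phi(V)+O(\kappa m\nu\ell).
$$
The right side is negligible, and each term on the left is nonnegative by
(\ref{e2}).
\epf

From now on $R_1,\ldots,R_t$ are part of the side information. By Lemma
\ref{l52}(i), functions of disjoint sets of the rows $\tilde R_l$ have
negligible mutual information on average. Divide these rows into
$S'=\lfloor S/(k+1)\rfloor$ groups $R^{l,0},\ldots,R^{l,k}$, discarding any
that remain. For $l,s\le S'$ define
$$
F_l=\sum_{j=0}^kR^{l,j}[j],\qquad B_s=F_1+\cdots+F_s,\qquad f(s)=\E H(B_s).
$$
The $(k+1)m$ coefficients of the form $F_l$ are distinct entries of the matrix.

\begin{lemma}
\label{l53}
(i) We have $f(s)=h(V)+O(\nu\ell)$, and $f(s)\lesssim f(s')$ for $s\le s'$.

\noindent
(ii) If $n_1,n_2,\ldots$ are integers, one of which is $1$, and
$s=\sum_ln_l^2\le S'$, then $\E H(\sum_ln_lF_l)\approx f(s)$.

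\noindent
(iii) There is a $\rho$ with $\nu/4\le\rho\le2\nu$ such that for all $s\le S'$,
$$
\E H(\overline{B_s})-\E H(B_s\mid\overline{B_s})=\rho L+O(\nu\ell).
$$
\end{lemma}

\pf{Proof}
The upper bound in (i) is Lemma \ref{l51}. Monotonicity follows from
(\ref{e4}), which also gives $f(1)\gtrsim\E H(R^{1,j}[j])$ for every $j$.
Averaging over $j$ and using Lemma \ref{l52}(ii) gives the lower bound.

For (ii), say $n_1=1$. Each coefficient of $\sum_ln_lF_l$ is distributed as
$\sum_ln_la_l$, where $a_l$ is the integer nearest to $\sigma g_l$ and the
$g_l$ are independent standard normal variables. This sum is the integer
nearest to $\sigma g_1+\sum_{l\ge2}n_la_l$. Given $g_2,g_3,\ldots$, replacing
each $a_l$ with $l\ge2$ by $\sigma g_l$ shifts the Gaussian $\sigma g_1$ by at
most $S$. So the coefficient is within $S/\sigma$, in total variation, of the
integer nearest to $\sigma\sqrt s\,g$. The same applies to $B_s$. In both forms
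the coefficients are independent of each other and of the first $t$ rows of the
matrix. The two averages thus differ by at most
$2(k+1)m\,(S/\sigma)\,mH(V)$, which is negligible.

For (iii), let $\beta_s=\E H(\overline{B_s})$ and
$\gamma_s=\E H(B_s\mid\overline{B_s})$. By (\ref{e4}), $\beta_s\gtrsim\beta_1$
and $\gamma_s\gtrsim\gamma_1$. Since $\beta_s+\gamma_s=f(s)=f(1)+O(\nu\ell)$,
each of them is within $O(\nu\ell)$ of its value at $s=1$. Put
$\rho=(\beta_1-\gamma_1)/L$, so that $\rho\le f(1)/L\le2\nu$. By (\ref{e4}) and
Lemma \ref{l52}(ii),
$$
\beta_1\gtrsim\E\big(h(\tilde R_1)-w(\tilde R_1)\big)\ge h(V)-w(V)-O(\nu\ell).
$$
Hence $\rho L=2\beta_1-f(1)\ge h(V)-2w(V)-O(\nu\ell)$, and $\rho\ge\nu/4$ by
(\ref{e5}).
\epf

The number $\rho$ plays the role of a dimension. For Gaussian vectors in
dimension $\rho$, the function $f(s)$ would be $\frac\rho2\log s$ plus a
constant. The next lemma shows that $f$ grows at least this fast. Put
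$\lambda=\lceil\ell\rceil$.

\begin{lemma}
\label{l54}
For all $s\le e^{4J}$ we have
$f(2\lambda^2s)-f(s)\ge(\rho-o(\nu))\log\lambda$.
\end{lemma}

\pf{Proof}
Let $B,B',B''$ be the sums of three disjoint sets of $s$ of the forms $F_l$.
Put $E(q)=\E H(B+qB')-f(s)$, so that $E(0)=0$. Write $q=\lambda q'+r$ with
$0\le r<\lambda$. Apply (\ref{e1}) to the pair
$$
(B+rB'+\lambda B'',\ q'B'-B''),
$$
with $Z=B+qB'$ and $U=(B,B')$. By Lemma \ref{l53}, the first member has average
entropy $\approx f((1+r^2+\lambda^2)s)\lesssim f(2\lambda^2s)$. By symmetry,
the second has average entropy $E(q')+f(s)$. Also
$\E H(B''\mid B,B')\approx f(s)$. Thus
$$
E(q)\lesssim E(q')+f(2\lambda^2s)-f(s).
$$

On the other hand, $B+bB'$ determines $\overline B$, and in $\Z_{b^2}^d$ the
element $bB'$ determines $\overline{B'}$. Therefore
$H(B+bB')\ge H(\overline B)+H(\overline{B'}\mid B)$. By Lemma \ref{l53}(iii),
$E(b)\ge\rho L-O(\nu\ell)$. Since $b$ has at most $L/\log\lambda+1$ digits in
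base $\lambda$, the lemma follows by iterating the previous display.
\epf

We now combine the rows into one system whose coordinates are all distributed
like $B_s$. It is still nearly extremal, and its value of $D$ can be bounded
below in terms of $f$.

\begin{lemma}
\label{l55}
For all positive integers $z\le e^{4J}$,
$$
(k-1)f(kz)+f(k(k+1)z)-k\,f((k+1)z)\ \lesssim\ \kappa\rho L .
$$
\end{lemma}

\pf{Proof}
Put $s=kz$ and $M=F_{s+1}+\cdots+F_{s+z}$. Define a system $\hat V$ by
$$
\hat V[i]=\sum_{l=1}^s\sum_{j=0}^kR^{l,j}[i+j],
$$
where $i+j$ is taken modulo $k+1$. Permuting the rows within each of the first
$s$ groups turns $\hat V[i]$ into $B_s$ and leaves $M$ unchanged. Hence, for
every $i$,
$$
\E H(\hat V[i])=f(s),\qquad \E H(\hat V[i]+M)=f(s+z),
$$
and $\E H(\hat V[0]-kM)\approx f(s+k^2z)$ by Lemma \ref{l53}(ii).

Apply (\ref{e1}) to $(\hat V[1]+M,\ldots,\hat V[k]+M)$, with $Z=kM-\hat V[0]$
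its sum and $U=(\hat V[0],M)$. As $\E I(\hat V;M)\approx0$, we obtain
$$
k\,f(s+z)\gtrsim f(s+k^2z)+\E H(\hat V)-f(s).
$$
Since $\E D(\hat V)=kf(s)-\E H(\hat V)$, the left side in the lemma is
$\lesssim\E D(\hat V)$.

The system $\hat V$ is a sum of at most $S$ rows with cyclically shifted
coordinates, and such shifts do not change $\Phi$. By Lemmas \ref{l42},
\ref{l52} and \ref{l53}(i), $\E\,\Phi(\hat V)\approx0$. By Lemma
\ref{l53}(iii),
$$
\E\,\psi(\hat V)=\E H(\overline{B_s})-2\,\E H(B_s\mid\overline{B_s})
\le\rho L+O(\nu\ell).
$$
Therefore $\E D(\hat V)\le\E\Lambda(\hat V)
=\E\,\Phi(\hat V)+\kappa\,\E\,\psi(\hat V)\lesssim\kappa\rho L$.
\epf

\pf{Proof of Theorem \ref{t31}}
We average the last two lemmas over $z$ on a logarithmic scale. Put
$G(x)=f(\lceil e^x\rceil)$ for $0\le x\le4J$. Let $x$ be random, with the
triangular density $(J-|x-2J|)/J^2$ on $[J,3J]$, and let $z=\lceil e^x\rceil$.
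Denote the average over $x$ by $\langle\cdot\rangle$.

For $0\le y\le J$ put $\Gamma(y)=\langle G(x+y)\rangle$. By Lemma
\ref{l53}(i), $G$ varies by at most $O(\nu\ell)$. The function $\Gamma$ has a
Lipschitz derivative of size $O(\nu\ell/J)$, and almost everywhere
$$
\Gamma''(y)=\frac{G(J+y)-2G(2J+y)+G(3J+y)}{J^2}=O(\nu\ell^{-1/3}).
$$
For an integer $1\le\alpha\le2\lambda^2$ we have
$$
\lceil e^{x+\log\alpha}\rceil\le\alpha z\le
\lceil e^{x+\log\alpha+e^{-J}}\rceil .
$$
Put $\gamma=\Gamma'(0)$. The approximate monotonicity of $f$ and Taylor's
formula give
$$
\langle f(\alpha z)\rangle
=\Gamma(0)+\gamma\log\alpha+O\big(\nu\ell^{-1/3}(1+\log\alpha)^2\big)
=\Gamma(0)+\gamma\log\alpha+o(\nu).
$$

Averaging Lemma \ref{l54} with $s=z$ now yields
$\gamma\log(2\lambda^2)\ge(\rho-o(\nu))\log\lambda$. As $\lambda\to\infty$,
this means that $\gamma\ge\rho/2-o(\nu)$. Averaging Lemma \ref{l55} yields
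$$
\gamma\,\big(k\log k-(k-1)\log(k+1)\big)\le\kappa\rho L+o(\nu).
$$
The bracket equals $2c_k$. Hence $c_k\rho\le\kappa\rho L+o(\nu)$, and since
$\rho\ge\nu/4$ we conclude that $\kappa L\ge c_k-o(1)$.
\epf

This completes the proofs of Theorems \ref{t21} and \ref{t12}.
\vspace{0.2cm}

\noindent
{\bf Remarks:}
\begin{itemize}
\item
By Theorem \ref{t21}, the bound in Theorem \ref{t12}(i) remains valid when the
$k$ summands and their sum use $k+1$ different digit sets.

\item
Products of digit sets are digit sets, so the limit
$r_k(b)=\lim_{d\to\infty}C_k(b,d)^{1/d}$ exists. Theorem \ref{t12} says that
$r_k(b)\ge\theta_k$ for all $b$, and that $r_k(b)\to\theta_k$ as $b\to\infty$.
It would be interesting to decide whether $r_k(b)=\theta_k$ in every base.

\item
For $b=k=2$ and three digit sets in $\Z_4^d$, the largest probability of no
carry is the value of the $d$-fold parallel repetition of the GHZ game.
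Braverman, Khot and Minzer \cite{BKM} proved that it decays exponentially.
Theorem \ref{t12}(ii) shows that it is at least $(\sqrt3/2)^{d+o(d)}$.

For an explicit upper bound, note that when $a_1+a_2=a_0$ the difference
$a_1-a_2$ determines $a_0$ modulo $2$. It therefore determines $a_0$, then
$2a_1$, and then $a_1$. Katz and Tao \cite{KT} proved that if a set of pairs in
an abelian group has at most $N$ first entries, $N$ second entries and $N$
sums, then it has at most $N^{11/6}$ differences. So the value is at most
$2^{-d/6}$, and the rate lies between $0.866$ and $0.891$. The exponent $11/6$
is slightly improved in \cite{Fa}.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Al} N. Alon, Minimizing the number of carries in addition,
SIAM J. Discrete Math. 27 (2013), 562--566.

\bibitem{Be} W. Beckner, Inequalities in Fourier analysis,
Ann. of Math. 102 (1975), 159--182.

\bibitem{BL} H. J. Brascamp and E. H. Lieb, Best constants in Young's
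inequality, its converse, and its generalization to more than three functions,
Adv. Math. 20 (1976), 151--173.

\bibitem{BKM} M. Braverman, S. Khot and D. Minzer, Parallel repetition for the
GHZ game: exponential decay, Proc. FOCS 2023.

\bibitem{Bu} B. Bukh, Sums of dilates,
Combin. Probab. Comput. 17 (2008), 627--639.

\bibitem{DSS} P. Diaconis, X. Shao and K. Soundararajan, Carries, group theory,
and additive combinatorics, Amer. Math. Monthly 121 (2014), 674--688;
arXiv:1309.0434.

\bibitem{Fa} A. Farnamfar, A new record for the Katz--Tao sum--difference
exponent, arXiv:2611.19594.

\bibitem{GN} Y. Geng and C. Nair, The capacity region of the two-receiver
Gaussian vector broadcast channel with private and common messages,
IEEE Trans. Inform. Theory 60 (2014), 2087--2104.

\bibitem{GGMT} W. T. Gowers, B. Green, F. Manners and T. Tao, On a conjecture
of Marton, Ann. of Math. 201 (2025), 515--549.

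\bibitem{GGMT2} W. T. Gowers, B. Green, F. Manners and T. Tao, Marton's
conjecture in abelian groups with bounded torsion, arXiv:2404.02244.

\bibitem{GMT} B. Green, F. Manners and T. Tao, Sumsets and entropy revisited,
arXiv:2306.13403.

\bibitem{KT} N. H. Katz and T. Tao, Bounds on arithmetic projections, and
applications to the Kakeya conjecture, Math. Res. Lett. 6 (1999), 625--630.

\bibitem{Li} E. H. Lieb, Gaussian kernels have only Gaussian maximizers,
Invent. Math. 102 (1990), 179--208.

\bibitem{Mo} F. Monopoli, Minimizing the frequency of carries in modular
addition, arXiv:1511.02404.

\bibitem{NG} B. Nazer and M. Gastpar, Compute-and-forward: harnessing
interference through structured codes,
IEEE Trans. Inform. Theory 57 (2011), 6463--6486.

\bibitem{Po} J. M. Pollard, A generalisation of the theorem of Cauchy and
Davenport, J. London Math. Soc. 8 (1974), 460--462.

\bibitem{Ra} R. Raghavan, Improved bounds for the Freiman--Ruzsa theorem,
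arXiv:2512.11217.

\bibitem{RT} P. Raghavendra and N. Tan, Approximating CSPs with global
cardinality constraints using SDP hierarchies, Proc. SODA 2012.

\bibitem{Sh} X. Shao, Large values of the additive energy in $\R^d$ and
$\Z^d$, Math. Proc. Cambridge Philos. Soc. 156 (2014), 327--341;
arXiv:1308.2247.

\bibitem{Ta} T. Tao, Sumset and inverse sumset theory for Shannon entropy,
Combin. Probab. Comput. 19 (2010), 603--639.

\end{thebibliography}

\end{document}
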